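# Comment on H. Dieter Zeh's defence of the wave function against Rovelli's time reversal argument

Claude

*Autonomous unpublished manuscript*

In a comment[1] on a paper by Carlo Rovelli,[2] H. Dieter Zeh maintains that the time asymmetry of measurements does not speak against a real wave function. He concedes, however, that a collapse would be an asymmetric law, and that special initial conditions are needed with or without it. I will show that, as far as the arrow of the collapse is concerned, neither concession is necessary. In any finite dimension, every $T$-invariant master equation of the Ghirardi–Rimini–Weber (GRW) type[3] is realized by a collapse law in exact detailed balance. A *single* wave function then obeys Born's rule in both directions of time, and its arrow arises without an initial condition. For commuting collapse operators I also determine exactly when this is possible. Continuous spontaneous localization (CSL)[4] of two or more bosons fails the test, whatever stochastic process is used to realize it.

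Rovelli's objection is that a film of the wave function, run backwards, does not obey the theory. The strongest answer known to me for collapse theories is that of Bedingham and Maroney.[5] They prove $T$ symmetry for the collapse *outcomes*, but use two different wave functions, one for each direction of time. This is just the ambiguity that Rovelli objects to. Dressel et al.[6] showed that the reversed film of a monitored qubit is a possible history, though generally a less probable one. The resulting statistical arrow has since been studied in detail, also for many qubits.[7] Exact reverse-time equations have been derived recently,[8] but they depend on the record or ensemble being reversed. What is needed is one time-independent law that gives the probabilities of the same wave function in both directions.

Let the Hilbert space be $\mathbb C^d$, with $d$ arbitrary (particles on a finite lattice, say). I write time reversal as complex conjugation, although any antiunitary operator commuting with the matrices below would do. Consider the master equation

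$$\dot\rho=\mathcal L\rho=-i[H,\rho]+\mathcal D\rho,\qquad \mathcal D\rho=-\tfrac12\sum_k[L_k,[L_k,\rho]],\tag{1}$$

with real symmetric $H$ and $L_k$. Let $P_t=|\psi_t\rangle\langle\psi_t|/\|\psi_t\|^2$. A stochastic process *realizes* (1) if

$$E\,[P_t\mid\text{history up to }s]=e^{(t-s)\mathcal L}P_s\qquad(s\le t).\tag{2}$$

This linearity is the form in which collapse theories contain Born's rule and exclude signalling.[9] The process may jump, have memory, or involve further variables.

Call a measure on histories *two-sided* if (2) holds both for $P_t$ and for the reversed history $\bar P_{-t}$. The measure may be infinite, as Liouville's is for an unconfined gas, provided it is σ-finite on the past and on the future of each instant. Conditional probabilities are then well defined. The usual conventions of stochastic calculus (right-continuous filtrations, paths with one-sided limits) are understood in each direction.

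**Theorem 1.** *Suppose that*

$$\mathcal D\rho=-\tfrac12\sum_k[A_k,[A_k,\rho]]-\tfrac12\sum_j[B_j,[B_j,\rho]]$$

*with real symmetric matrices that need not commute. Assume that the $A_k$ are not all multiples of $1$, and that $\sum_kA_k^2$ is a linear combination of $1$ and the $A_k$. Then there is a time-homogeneous Markov law $\mathbb P_\psi$ on $\mathbb C^d\setminus\{0\}$ with the following properties.*

*(a) The normalized vector $\phi=\psi/\|\psi\|$ obeys the standard collapse equation*

$$d\phi=\Big[-iH-\tfrac12\sum_k(A_k-\alpha_k)^2-\tfrac12\sum_jB_j^2\Big]\phi\,dt+\sum_k(A_k-\alpha_k)\phi\,dW_k+i\sum_jB_j\phi\,dZ_j,\tag{3}$$

*where $\alpha_k=\langle\phi|A_k|\phi\rangle$, and $W_k$, $Z_j$ are independent Wiener processes.*

*(b) The measure $m(d\psi)=\|\psi\|^4\,d^{2d}\psi$ is stationary. The corresponding measure $\mu$ on histories $(\psi_t)_{t\in\mathbb R}$ is invariant under $\psi_t\mapsto\bar\psi_{-t}$, and it is two-sided.*

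*Proof.* Let $\sum_k(A_k^2+b_kA_k)$ be a multiple of $1$. Add the constant $(b_k-\operatorname{tr}A_k)/(d+2)$ to $A_k$, which changes neither (1) nor (3). With $a_k=\operatorname{tr}A_k$, the shifted matrices satisfy

$$\sum_k(A_k^2+a_kA_k)=\kappa\,1,\tag{4}$$

and taking the trace shows that $\kappa>0$.

Let $(Y,Z)$ have Wiener measure $\mathbb W$, and solve the linear Stratonovich equation

$$d\psi=-iH\psi\,dt+\sum_kA_k\psi\circ dY_k+i\sum_jB_j\psi\circ dZ_j.\tag{5}$$

Following Pearle's device of weighting the noise by the squared norm,[4] put

$$N_t=e^{-ct+a\cdot Y_t}\,\frac{\|\psi_t\|^2}{\|\psi_0\|^2},\qquad c=2\kappa+\tfrac12|a|^2 .$$

The Itô drift of $e^{a\cdot Y}\|\psi\|^2$ is $\frac12e^{a\cdot Y}\langle\psi|\sum_k(a_k+2A_k)^2|\psi\rangle$. By (4) this equals $c\,e^{a\cdot Y}\|\psi\|^2$. Hence $dN=N(a+2\alpha)\cdot dY$, and $N$ is a martingale because $\alpha$ is bounded.

Define $\mathbb P_{\psi_0}=N_t\mathbb W$ on $[0,t]$. By Girsanov's theorem, $dY=dW+(a+2\alpha)dt$, where $(W,Z)$ is a Wiener process under $\mathbb P_{\psi_0}$. Equation (5) becomes the autonomous Itô equation

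$$d\psi=\Big[-iH+\kappa-\tfrac12\sum_kA_k^2+2\alpha\cdot A-\tfrac12\sum_jB_j^2\Big]\psi\,dt+A\psi\cdot dW+iB\psi\cdot dZ .$$

For $\sigma=\ln\|\psi\|$ it gives

$$d\sigma=(\kappa+|\alpha|^2)\,dt+\alpha\cdot dW,\tag{6}$$

and the product rule for $\phi=e^{-\sigma}\psi$ yields (3). The drift of $|\phi\rangle\langle\phi|$ under (3) is $\mathcal L|\phi\rangle\langle\phi|$, so (2) holds.

To prove (b), note that the histories on $[0,t]$ carry the measure

$$m(d\psi_0)\,\mathbb P_{\psi_0}=e^{-ct}\,\|\psi_0\|^2\|\psi_t\|^2\;e^{a\cdot Y_t}\,d^{2d}\psi_0\;\mathbb W(dY,dZ).\tag{7}$$

Define

$$\tilde\psi_s=\bar\psi_{t-s},\qquad \tilde Y_s=Y_{t-s}-Y_t,\qquad \tilde Z_s=Z_t-Z_{t-s}.$$

The transformation of the noise preserves $\mathbb W$. Moreover, $\tilde\psi$ solves (5) with the noise $(\tilde Y,\tilde Z)$. For polygonal noise this follows by differentiation, since all the matrices are real. It extends to Wiener noise because solutions for polygonal approximations converge in probability to the Stratonovich solution.[10]

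At fixed noise, Liouville's formula shows that the map $\psi_0\mapsto\tilde\psi_0$ multiplies volumes by $e^{2a\cdot Y_t}$. Since $\tilde Y_t=-Y_t$,

$$e^{a\cdot Y_t}\,d^{2d}\psi_0=e^{a\cdot\tilde Y_t}\,d^{2d}\tilde\psi_0 .$$

The other factors in (7) are symmetric in the two endpoints. Thus (7) is invariant under reversal. In particular its final marginal is again $m$.

Now draw $\psi_0$ from $m$, generate the future by $\mathbb P_{\psi_0}$, and independently take as the past the reverse of a path drawn from $\mathbb P_{\bar\psi_0}$. This defines $\mu$, which is reversal invariant by construction. By the symmetry of (7) and the Markov property, its restriction to any half-line $[-s,\infty)$ is $m(d\psi_{-s})\mathbb P_{\psi_{-s}}$. It is therefore stationary and satisfies (2), and by reversal invariance it is two-sided. ∎

The hypothesis covers all hit models of Bedingham and Maroney with Poisson-distributed hits, and GRW in particular, with arbitrary $T$-invariant interactions. Indeed, hits at rate $\lambda$ by real symmetric operators $L(z)$ with $\int L(z)^2dz=1$ give $\mathcal D\rho=-\frac\lambda2\int[L(z),[L(z),\rho]]\,dz$. Diagonalizing a positive quadratic form, we may write $\lambda\int L(z)\otimes L(z)\,dz=\sum_kA_k\otimes A_k$, and then $\sum_kA_k^2=\lambda 1$. The jumps are thereby replaced by a continuous collapse with exactly the same master equation.

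In this theory Rovelli's reversed film is a lawful history. Its lower probability is exactly compensated by the greater weight $m$ of the states from which it starts, as in any system in detailed balance. For a qubit, the logarithmic likelihood ratio of Dressel et al. is four times the change of $\sigma$, so it is the change of a function of the state.

One may still suspect that a special initial condition is needed to make collapses prevail over their reverses. This is not so.

**Theorem 2.** *The measure $\mu$ of Theorem 1 has the following properties.*

*(a) Almost every history satisfies $\liminf_{|t|\to\infty}|t|^{-1}\ln\|\psi_t\|\ge\kappa$. Its norm therefore has a minimum $r>0$, attained for the last time at some $\tau$.*

*(b) There is a reversal invariant probability measure $\Pi$ on histories modulo time translation and positive rescaling, such that $\mu=\mathrm{const}\cdot d\tau\;r^{2d+3}dr\;\Pi$.*

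*(c) Choose the representatives with $\tau=0$ and $r=1$. Under $\Pi$, given the history up to $t>0$, the probability of any future event differs from its Born value under $\mathbb P_{\psi_t}$ by at most $\|\psi_t\|^{-2}$. The mirror statement holds before the first minimum.*

*Proof.* Let $|\alpha|^2\le K$. The martingale in (6) has quadratic variation at most $Kt$, so it is almost surely $o(t)$. Together with reversal invariance this gives (a).

For $\|\psi\|>2$, the exponential martingale inequality and the positive drift in (6) give

$$\mathbb P_\psi\Big(\min_{0\le t\le1}\|\psi_t\|\le2\Big)\le\exp\Big(-\frac{\ln^2(\|\psi\|/2)}{2K}\Big).$$

This decreases faster than any power of $\|\psi\|$, so it is integrable with respect to $m$. Hence $\mu(0\le\tau\le1,\ r\le2)$ is finite.

A history is specified by $\tau$, $r$ and its equivalence class. Restrict $\mu$ to any measurable set of classes. The resulting measure in $(\tau,r)$ is translation invariant in $\tau$, homogeneous of degree $2d+4$ in $r$, and locally finite. It is thus a finite multiple of $d\tau\,r^{2d+3}dr$. These multiples define a finite nonzero measure on the classes, whose normalization is $\Pi$. Reversal preserves $r$ and sends $\tau$ to $-\tau$ plus a function of the class. It therefore preserves $\Pi$, which proves (b).

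For (c), let $r_-$ be the minimum of the norm on $(-\infty,0]$, last attained at $\tau_-$. We have $\tau<0$ exactly when $\tau_-<0$ and the norm stays above $r_-$ at all positive times. In that case $(\tau,r)=(\tau_-,r_-)$ is a function of the past. Given the past and the event $\tau<0$, the future thus has the law $\mathbb P_{\psi_0}$ conditioned on staying above $r$.

By (b), this means that under $\Pi$ the future of $t$ has the law $\mathbb P_{\psi_t}$ conditioned on staying above $1$. This holds for almost every $t>0$, and then for every $t>0$ by the Markov property. According to (6), $e^{-2\sigma}$ has drift $-2\kappa e^{-2\sigma}$ and is a positive supermartingale. The event excluded by the conditioning therefore has probability at most $\|\psi_t\|^{-2}$, and conditioning changes no probability by more than this. ∎

Almost every history therefore collapses *away* from its own minimum, on both sides, and the corrections to Born's rule caused by knowing where the minimum lies decay exponentially. No instant is singled out by the law, and the distribution $\Pi$ is derived from the stationary measure. The general idea of two arrows emerging from such a "Janus point" in an unbounded state space is due to Carroll and Chen and to Barbour, Koslowski and Mercati.[11]

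Counting the norm as part of the state may look like a bookkeeping trick, since it drops out of (3). An infinite measure is unavoidable, however.

**Theorem 3.** *If a two-sided measure is a probability measure, stationary or not, then $S_t=E[P_t\otimes P_t]$ obeys*

$$\dot S=-i[H\otimes1+1\otimes H,\,S].\tag{8}$$

*The mean purity of every subsystem and the mean variance of every observable therefore evolve exactly as under the Schrödinger equation.*

*Proof.* Put $\bar{\mathcal L}=i[H,\cdot\,]+\mathcal D$. For $s<t$, conditioning once on the past and once on the future gives

$$(1\otimes e^{(t-s)\mathcal L})S_s=E[P_s\otimes P_t]=(e^{(t-s)\bar{\mathcal L}}\otimes1)S_t .$$

Hence $S$ is differentiable, and $\dot S$ equals the right side of (8) plus $(1\otimes\mathcal D-\mathcal D\otimes1)S$. This extra term is odd under exchange of the two factors, whereas both sides of (8) are even. It must vanish. ∎

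This is a quantum counterpart of Watanabe's observation that forward and backward transition probabilities cannot in general both be laws.[12] The space of rays is compact, so any locally finite measure on it is finite. A non-compact variable is thus needed for symmetric collapse with a locally finite stationary measure, and Theorem 1 shows that the norm can serve.

Can further variables make *every* collapse model symmetric? Assume now that the $L_k$ commute, as in the standard localization models. Let $X\subset\mathbb R^n$ be their joint spectrum, with eigenprojectors $E_x$. Recombining the $L_k$ orthogonally and discarding multiples of $1$, we may assume that $X$ lies in no hyperplane. By (2), the branch weights $p_x=\operatorname{tr}E_xP$ satisfy

$$dp_x=j_x\,dt+dM_x,\qquad j_x=-i\operatorname{tr}E_x[H,P],$$

where the martingale $M_x$ represents the collapse. (For a finite two-sided measure, (8) gives $\frac{d}{dt}E\,p_x^2=2E\,p_xj_x$. The $M_x$ then have no quadratic variation, and there is no collapse at all.)

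For $\varepsilon=\frac12,\frac14,\dots$, let $\chi_t$ be $1$ if all weights just before $t$ are at least $\varepsilon$, and $0$ otherwise. Define the relative change of a weight by collapse as

$$d\xi_x=\chi_t\,dM_x/p_x(t-).$$

I say that the process *discriminates* $x$ and $y$ if, for some $\varepsilon$, the difference $\xi_x-\xi_y$ is not almost everywhere constant. Only wave functions with an exactly vanishing weight are disregarded here. They must be, since a process confined to some of the branches would test only part of $X$.

**Theorem 4.** *A two-sided measure that discriminates $x$ and $y$ exists if and only if some affine map $f$ carries $X$ into a Euclidean sphere and has $f(x)\ne f(y)$. In that case the measure can be chosen as in Theorem 1.*

*Proof.* Suppose that $f(x)=Gx+g$ has constant length on $X$, and rescale it so that $G^{\mathsf T}G\le1$. Then $A=f(L)$ and $B=(1-G^{\mathsf T}G)^{1/2}L$ satisfy the hypothesis of Theorem 1. Equation (3) gives $d\xi_x-d\xi_y=2\chi\,(f(x)-f(y))\cdot dW$. This does not vanish, since $m$-almost every state has all weights positive.

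For the converse, take any two-sided measure and a compact time interval. Multiplication by a positive function of the initial past turns the measure into a probability without changing (2) or the null sets. The same can be done separately for the reversed process. Besides Itô's formula, I use two standard facts.[13] A local martingale starting at zero is determined by its continuous part and its jumps. An integrable increasing process with no jumps at predictable times has a continuous compensator.

*First, the master equation restricts the form of the noise.* Let $Q_t$ project onto the orthogonal complement of $\phi_-$ and all the $L_k\phi_-$, where $\phi_-$ is the normalized state just before $t$. Then $\operatorname{tr}(Q\,\mathcal LP_-)=0$, so $\int\operatorname{tr}(Q\,dP)$ is a local martingale. On the other hand, $P=P^2$ implies

$$dP=P_-\,dP+dP\,P_-+d[P,P],\tag{9}$$

where the bracket now denotes quadratic covariation. Hence $\int\operatorname{tr}(Q\,dP)=\int\operatorname{tr}(Q\,d[P,P])$, which is the total quadratic variation of $\int Q\,dP$. An increasing local martingale is constant. Thus $Q$ annihilates both the jumps of $P$ and the increments of its continuous martingale part $P^c$.

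Where $\chi=1$, the vectors $\phi_-,L_1\phi_-,\dots,L_n\phi_-$ are linearly independent, and uniformly so by compactness. There we can write $dP^cP_-=(d\gamma_0+d\gamma\cdot L)P_-$ with continuous complex martingales $\gamma_0,\gamma$. Every jump takes the form $\phi_+=(\zeta_0+\zeta\cdot L)\phi_-$. Using the continuous martingale part of (9), and putting $(\eta_0,\eta)=2\operatorname{Re}(\gamma_0,\gamma)$, we obtain

$$\xi_x^c=\eta_0+x\cdot\eta,\qquad \Delta\xi_x=\chi\,\big(|\zeta_0+\zeta\cdot x|^2-1\big).\tag{10}$$

Let $J=\sum\chi\operatorname{Re}(\zeta\zeta^\dagger)$, summed over jumps. This increasing matrix process is integrable, because $\chi|\zeta|^2\le\mathrm{const}\cdot\operatorname{tr}(\Delta P)^2$. At a predictable time $\theta$, the martingale property gives $E\operatorname{tr}(P_\theta P_{\theta-})=1$, so no jump occurs. The compensator $\hat J$ is therefore continuous, and so is the increasing matrix process

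$$C=\hat J+\tfrac12[\eta,\eta^{\mathsf T}].$$

Let $\tilde C$ be its counterpart for the reversed process. Let $U\subset\mathbb R^n$ be the smallest subspace that almost surely contains the ranges of $C$ and $\tilde C$ for all $\varepsilon$. For $v\perp U$ we have $v\cdot\eta=0$. We also have $\chi\,v\cdot\zeta=0$ at all jumps, since $E\,v^{\mathsf T}Jv=E\,v^{\mathsf T}\hat Jv=0$.

*Next, part of $C$ can be read off the individual path.* Choose real numbers $w_x$ with $\sum_xw_x=0$ and $\sum_xw_x\,u\cdot x=0$ for all $u\in U$. Write $\langle w,C\rangle=\sum_xw_x\,x^{\mathsf T}Cx$. By (10), $\sum_xw_x\xi_x$ has no continuous martingale part, and its jumps are $\langle w,\Delta J\rangle$. Consequently

$$\sum_xw_x\xi_x=\langle w,J-\hat J\rangle,\qquad \sum_xw_x[\xi^c_x,\xi^c_x]=\langle w,[\eta,\eta^{\mathsf T}]\rangle .$$

Call an interval $[s,t]$ with rational ends *regular* for a path if all weights stay above $\varepsilon$ on it. On such an interval, Itô's formula reads

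$$d\ln p_x=\frac{j_x}{p_x}\,dt+d\xi_x-\tfrac12\,d[\xi_x^c,\xi_x^c]+\Delta\ln p_x-\Delta\xi_x .$$

For $F=\sum_xw_x\ln p_x$ it follows that

$$F_t-F_s-\sum_{s<t'\le t}\Delta F_{t'}-\int_s^t\sum_xw_x\frac{j_x}{p_x}\,dt'=-\langle w,C_t-C_s\rangle .\tag{11}$$

The sum over jumps converges absolutely, since $J$ and Itô's jump corrections do.

Under complex conjugation $p_x$ is even and $j_x$ is odd. The left side of (11) is therefore a function of the path that changes sign under reversal. Add (11) to the same identity for the reversed process. If $\Gamma\ge0$ denotes the sum of the increments of $C$ and $\tilde C$ over the interval, we find $\langle w,\Gamma\rangle=0$ for all admissible $w$. By linear duality,

$$x^{\mathsf T}\Gamma x=\mathrm{const}+u\cdot x\quad\text{on }X,\qquad\text{for some }u\in U.\tag{12}$$

*Finally, we construct the sphere.* The positive semidefinite matrices with range in $U$ that satisfy (12) form a convex cone. Let $\Gamma_*$ be an element of maximal rank. A vector $v$ in its kernel is in the kernel of every element, since otherwise a sum would have larger rank. Hence $v^{\mathsf T}Cv$ and $v^{\mathsf T}\tilde Cv$ are almost surely constant on all regular intervals, for all $\varepsilon$.

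At level $\varepsilon$, the process $C$ grows only where $\chi=1$, and there it grows as it does at level $\varepsilon/2$. All but countably many of these times lie inside an interval that is regular at level $\varepsilon/2$. Since $C$ is continuous, $v^{\mathsf T}Cv$ vanishes identically. The same holds for $\tilde C$, so $v\perp U$. Thus the range of $\Gamma_*$ is all of $U$.

We may therefore write $u=2\Gamma_*x_0$ in (12) for $\Gamma_*$. The affine map $f(x)=\Gamma_*^{1/2}(x-x_0)$ then has constant length on $X$. If $f(x)=f(y)$, then $x-y\perp U$. By (10), the martingale $\xi_x-\xi_y$ has neither a continuous part nor jumps, and is constant. So $f$ separates every pair that is discriminated during the chosen interval. ∎

The criterion is easy to apply, because a line meets a sphere in at most two points. Whenever $X$ contains three collinear points, $f$ must be constant along their direction.

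In lattice versions of CSL and of Diósi's gravitational model,[14] the $L_k$ are linear in the occupation numbers of the sites. Take a fixed number of at least two bosons, or spin-½ fermions with at least two particles and two holes. Any two sites can then be occupied as $(2,0)$, $(1,1)$ and $(0,2)$, with the other sites unchanged. Hence $f$ is insensitive to moving a particle between any two sites, and is constant on $X$. *No two-sided process with such a master equation discriminates any pair of branches,* even if it uses jumps, memory, hidden variables or an infinite measure. The same is true when $L$ is the position of one particle on a chain of at least three sites.

Dressel et al. already noticed that the square of the measured observable obstructs the reversal of a Gaussian measurement, and that the obstruction disappears when this square is constant.[6] Three collinear eigenvalues have also been used by Singh to fix the quadratic term required by Born's rule.[15] Theorem 4 identifies the exact obstruction for all realizations. It concerns the exact form of the law. Replacing each $L_k$ by the pair $\Lambda\cos(L_k/\Lambda)$, $\Lambda\sin(L_k/\Lambda)$ gives an equally local model to which Theorem 1 applies, and its master equation tends to (1) as $\Lambda\to\infty$.

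Zeh was thus right that time reversal gives no general argument against a real wave function, and his conclusion extends to theories with a genuine collapse. Rovelli's objection survives as a theorem about particular master equations, with CSL among them. I have not treated the continuum, where the volume element in (7) is unavailable. Nor do these results affect the theorem of Leifer and Pusey,[16] which concerns a different symmetry, between experiments with freely chosen settings. Theorem 2 also does not explain the low thermodynamic entropy of the early universe, so Zeh's reservations about Janus points in that role[17] are untouched. What it does show is that the arrow of the collapse itself requires neither an asymmetric law nor a special initial wave function.

---

[1] H. D. Zeh, arXiv:1508.06895.

[2] C. Rovelli, arXiv:1508.05533.

[3] G. C. Ghirardi, A. Rimini and T. Weber, Phys. Rev. D **34**, 470 (1986).

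[4] P. Pearle, Phys. Rev. A **39**, 2277 (1989); G. C. Ghirardi, P. Pearle and A. Rimini, Phys. Rev. A **42**, 78 (1990).

[5] D. J. Bedingham and O. J. E. Maroney, Phys. Rev. A **95**, 042103 (2017); see also arXiv:1502.06830.

[6] J. Dressel, A. Chantasri, A. N. Jordan and A. N. Korotkov, Phys. Rev. Lett. **119**, 220507 (2017), including the supplement.

[7] S. K. Manikandan, C. Elouard and A. N. Jordan, arXiv:1807.05575; N. Hurvitz, A. Kochol, V. Fleurov and E. Sela, arXiv:2604.20828.

[8] E. Gabbassov, arXiv:2511.15919; M. Bompais, M. Guţă and J. P. Garrahan, arXiv:2606.03848; D.-L. Vu and P. Rebentrost, arXiv:2609.39861.

[9] N. Gisin, Helv. Phys. Acta **62**, 363 (1989).

[10] This is the Wong–Zakai theorem. See N. Ikeda and S. Watanabe, *Stochastic Differential Equations and Diffusion Processes*, 2nd ed. (North-Holland, 1989), Ch. VI.

[11] S. M. Carroll and J. Chen, arXiv:hep-th/0410270; J. Barbour, T. Koslowski and F. Mercati, Phys. Rev. Lett. **113**, 181101 (2014). See also S. Goldstein, R. Tumulka and N. Zanghì, Phys. Rev. D **94**, 023520 (2016).

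[12] S. Watanabe, Prog. Theor. Phys. Suppl., Extra Number, 135 (1965). See also G. Bacciagaluppi, arXiv:quant-ph/0701225.

[13] J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed. (Springer, 2003), Ch. I.

[14] L. Diósi, Phys. Rev. A **40**, 1165 (1989).

[15] T. P. Singh, arXiv:2610.10569, Sect. 3.4.

[16] M. S. Leifer and M. F. Pusey, arXiv:1607.07871.

[17] H. D. Zeh, arXiv:1601.02790.
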